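\documentclass{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\End}{\mathcal{N}}
\newcommand{\Mj}{\overline M}
\newcommand{\gj}{\overline g}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The suboptimal charged Penrose inequality]{A short proof of the suboptimal Penrose inequality for charged initial data sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

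\begin{abstract}
We give a short proof of Ng's Penrose-type inequality with charge and angular momentum, for both asymptotically flat and asymptotically hyperboloidal initial data, with a larger constant and without the twist-free hypothesis. In the range of areas where the inequality is asserted, the charge and angular momentum terms are bounded by multiples of the area term. It therefore suffices to show that the energy is at least $\frac1{430}\sqrt{\A/(16\pi)}$. This follows from one application of the Euclidean Sobolev inequality, transplanted to the Jang graph by harmonic coordinates.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(M,g)$ be a smooth, complete, connected, orientable Riemannian 3-manifold carrying a symmetric 2-tensor $k$ and a divergence-free vector field $\E$. We call $(M,g,k,\E)$ a \emph{charged initial data set} and define its matter densities by
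\[
16\pi\mu_E=R_g+(\tr_gk)^2-|k|^2-2|\E|^2,\qquad 8\pi J=\Div_g\big(k-(\tr_gk)g\big).
\]
The \emph{charged dominant energy condition} is the inequality $\mu_E\ge|J|$. The data are \emph{asymptotically flat} if, outside a compact set, $M$ consists of finitely many ends modeled on the exterior of a Euclidean ball, on which
\begin{equation}\label{eq:AF}
\begin{gathered}
g=\delta+O_2(r^{-q}),\qquad k=O_1(r^{-2-q}),\qquad \tr_gk=O(r^{-1-2q}),\\
\mu_E,J=O(r^{-2-2q}),\qquad \E=O_1(r^{-2})
\end{gathered}
\end{equation}
for some $q>\frac12$. They are \emph{axisymmetric} if they are invariant under a $U(1)$ action, whose generator is denoted by $\eta$; in that case we assume $J(\eta)=0$. Fix one end. Its \emph{ADM energy}, \emph{charge} and \emph{angular momentum} $E_{\mathrm{ADM}},\Q,\J$ are the limits over large coordinate spheres of
\[
\frac1{16\pi}\int_{S_r}(g_{ij,i}-g_{ii,j})\nu^j,\qquad
\frac1{4\pi}\int_{S_r}\langle\E,\nu\rangle,\qquad
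\frac1{8\pi}\int_{S_r}\big(k-(\tr_gk)g\big)(\eta,\nu),
\]
with repeated indices summed. The linear momentum is zero by \eqref{eq:AF}, so the ADM mass is $m=E_{\mathrm{ADM}}$.

An \emph{apparent horizon} is a closed surface $\Sigma$ on each component of which one of the null expansions $H\pm\tr_\Sigma k$ vanishes. It is \emph{outermost} if no other apparent horizon encloses it, as seen from the chosen end. Outermost horizons need not be unique. As in \cite{ABKK,Ng}, we use the one selected in \cite[Lemma 2.1]{ABKK}, and we write $\A$ for the infimum of the areas of surfaces enclosing it. The Penrose conjecture with charge and angular momentum predicts that
\begin{equation}\label{eq:conj}
m^2\ge\left(\sqrt{\frac{\A}{16\pi}}+\Q^2\sqrt{\frac\pi\A}\right)^2+\frac{4\pi\J^2}{\A}
\end{equation}
whenever $\A>0$ and
\begin{equation}\label{eq:range}
\A\ge4\pi\sqrt{\Q^4+4\J^2}.
\end{equation}

For $k=0$ and $\E=0$, inequality \eqref{eq:conj} is due to Huisken--Ilmanen \cite{HI} and Bray \cite{Bray}, and charge was included by Khuri--Weinstein--Yamada \cite{KWY}. Sharp results under structural conditions on $k$ appear in \cite{Dong,Dolmen,BDKS}. Recent preprints of OpenAI \cite{OpenAI} claim the sharp inequality for arbitrary $k$ and a weakly future trapped boundary, along with charged, rotating and hyperboloidal versions. The basic argument there solves a coupled nonlinear elliptic system and then applies the Riemannian Penrose inequality. None of these results is used below.

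Allen--Bryden--Kazaras--Khuri \cite{ABKK} proved the uncharged inequality up to a universal constant. They combined the Jang equation with the harmonic function method of \cite{Stern,BKKS} and an area estimate of Dong--Song \cite{DS}. Ng \cite{Ng} added charge and angular momentum and raised the constant to $3.3701\times10^{-4}$, by means of charged harmonic functions, rearrangements and a numerical optimization. Our purpose is to give a simpler proof of Ng's theorems.

The angular momentum term in \cite{Ng} is defined in an \emph{adapted chart}, that is, an asymptotic chart with polar coordinates $(r,\theta,\phi)$ in which $\eta=\partial_\phi$. The \emph{axial radius} of a coordinate sphere $S_{R_*}$ in such a chart is
\begin{equation}\label{eq:radius}
\mathcal R_\eta(S_{R_*})=\left(\int_{R_*}^\infty\frac{8\pi\,dr}{\int_{S_r}|\eta|_g^2\,dA_g}\right)^{-1/3}.
\end{equation}
Let $\sigma$ be the unit round metric. We call $R_*$ \emph{admissible} if $\{r\ge R_*\}$ lies outside the horizon and
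\begin{equation}\label{eq:admissible}
\tfrac12r^2\sigma\le g|_{S_r}\le\tfrac32r^2\sigma\qquad\text{for all }r\ge R_*.
\end{equation}
In any adapted chart, all sufficiently large radii are admissible.

\begin{theorem}\label{thm:AF}
Consider an axisymmetric, asymptotically flat, charged initial data set for which the charged dominant energy condition and \eqref{eq:range} hold. For any admissible $R_*$, put $\mathscr R_\eta^2=\mathcal R_\eta(S_{R_*})^3/\sqrt\A$. Then
\begin{equation}\label{eq:main}
m\ge\frac1{2400}\left[\left(\sqrt{\frac{\A}{16\pi}}+\Q^2\sqrt{\frac\pi\A}\right)^2+\frac{\J^2}{\mathscr R_\eta^2}\right]^{1/2}.
\end{equation}
\end{theorem}

The data are \emph{asymptotically hyperboloidal} if the ends are modeled instead on the hyperbolic metric $b=(1+r^2)^{-1}dr^2+r^2\sigma$, with Wang asymptotics as in \cite{ABKK,Ng}:
\begin{equation}\label{eq:AH}
g=b+\frac{\mathbf m}r+O_6(r^{-2}),\quad k=b+\frac{\mathbf p}r+O_4(r^{-2}),\quad
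\mu_E,J=O_3(r^{-3-q_0}),\quad \E=O_1(r^{-2}).
\end{equation}
Here $q_0>0$ and $\mathbf m,\mathbf p$ are symmetric 2-tensors on $S^2$. The energy is $E_{\mathrm{hyp}}=\frac1{16\pi}\int_{S^2}\tr_\sigma(\mathbf m+2\mathbf p)\,dA_\sigma$, and the other definitions are unchanged.

\begin{theorem}\label{thm:AH}
Theorem \ref{thm:AF} holds for asymptotically hyperboloidal data, with $E_{\mathrm{hyp}}$ in place of $m$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{Ng}, where \eqref{eq:range} is a standing assumption and $\eta$ is also required to be twist-free. The constant $1/2400$ exceeds $4.16\times10^{-4}$. As for the radius, the adapted chart of \cite{Ng} is fixed only after the end has been shrunk by an unspecified amount, and $R_*$ is then chosen in that chart by a condition on the Jang metric and the charged harmonic functions. We do not compare that condition with \eqref{eq:admissible}. Instead we shrink the end until every radius is admissible, so that \eqref{eq:main} holds for all coordinate spheres, including the one chosen there.
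\end{remark}

\begin{remark}\label{rem:nosym}
Without axisymmetry, and assuming only $\A\ge4\pi\Q^2$, both theorems hold with the $\J$ term deleted and with the constant $1/860$.
\end{remark}

Write $E$ for $E_{\mathrm{ADM}}$ or $E_{\mathrm{hyp}}$. Under \eqref{eq:range}, the bracket in \eqref{eq:main} is less than $31\A/(16\pi)$. Both theorems therefore follow from the next one, which needs neither symmetry nor \eqref{eq:range}.

\begin{theorem}\label{thm:neutral}
An asymptotically flat or asymptotically hyperboloidal charged initial data set with $\mu_E\ge|J|$ satisfies
\[
E\ge\frac1{430}\sqrt{\frac\A{16\pi}}.
\]
\end{theorem}

The constants of \cite{ABKK,Ng} are too small to recover Ng's inequality by this reduction. To prove Theorem \ref{thm:neutral} we keep the strategy of \cite{ABKK}: the energy controls the Hessian of a harmonic map from the Jang graph to $\R^3$ (Section \ref{sec:energy}), and the Hessian controls $\A$ (Section \ref{sec:area}). In the first step, Neumann conditions as in \cite{BKKS,DS} remove the need to cap the cylindrical ends or to take a limit of harmonic functions. The main simplification is in the second step, where a single test function in the Sobolev inequality replaces the almost minimizing level set, the case analysis and the symmetrization of \cite{DS,ABKK,Ng}.

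\section{Jang reduction and an energy inequality}\label{sec:energy}

\subsection{Jang deformation}
The total energy density $\mu=\mu_E+|\E|^2/8\pi$ is at least $|J|$, so $(M,g,k)$ satisfies the ordinary dominant energy condition. After $q$ or $q_0$ is decreased, $\mu$ has the decay required of $\mu_E$. (In the hyperboloidal case its derivatives are estimated by interpolation with the bound $\mu=O_4(r^{-3})$, which the Wang asymptotics imply.) The electric field plays no further role until Section \ref{sec:proof}.

We use the Schoen--Yau reduction \cite{SY81} in the form given in \cite[Proposition 3.1 and its proof]{ABKK}, which rests on \cite{HKK,Metzger,Sakovich}. It is also the starting point of \cite{Ng}, and it asserts no relation between $E$ and $\A$.

\begin{proposition}[Jang graph, \cite{ABKK}]\label{prop:jang}
Under the hypotheses of Theorem \ref{thm:neutral}, there is a complete, connected, oriented 3-manifold $(\Mj,\gj)$ with ends $\End_0,\dots,\End_{l_0}$ and a smooth vector field $X$ such that:
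\begin{enumerate}
\item $R_{\gj}\ge2|X|^2-2\Div X$.
\item $H_2(\Mj,\bigcup_{l\ge1}\End_l;\Z)=0$.
\item Every closed surface separating $\End_0$ from the other ends has area at least $\A$.
\item For $l\ge1$, $\End_l\cong[0,\infty)\times\Sigma_l$ with $\Sigma_l$ closed and connected. On this end $X$ is bounded, and $\gj$ converges with all derivatives to a product metric $dt^2+g_l$ as $t\to\infty$.
\item $\End_0$ has coordinates $x$ in which $\gj=\delta+O_2(r^{-q})$ for some $q\in(\frac12,1)$ and $X=O(r^{-2})$. The Euclidean flux
\[
\mathfrak m(S)=\int_S\big(\gj_{ij,i}-\gj_{ii,j}+2X^j\big)\nu^j
\]
satisfies $\mathfrak m(S_r)\to16\pi E$ as $r\to\infty$.
\end{enumerate}
\end{proposition}

Item (5) merges two cases. For asymptotically flat data the metric terms contribute $16\pi E$ and $2X$ contributes nothing. For hyperboloidal data the contributions are $32\pi E$ and $-16\pi E$. Until the end of Section \ref{sec:area}, geometric quantities refer to $\gj$ unless marked otherwise.

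\subsection{Harmonic functions}
For $T\ge4$, let $N_T$ be $\Mj$ with the parts $\{t>T\}$ of the cylindrical ends removed, and let $\nu$ be its outward normal. Constants $C$ may depend on the Jang graph but not on $T$.

\begin{lemma}\label{lem:harmonic}
After a slight decrease of $q$, there are harmonic functions $u^1,u^2,u^3$ on $N_T$ such that $u^i=x^i+O_2(r^{1-q})$ on $\End_0$ and
\[
\partial_\nu u^i=0,\qquad|\nabla u^i|\le CT^{-1/2}\qquad\text{on }\partial N_T.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 3.1]{Bartnik} there is a function $y=x^i+O_2(r^{1-q})$ that is harmonic for large $r$. Cut it off so that it is supported in $\End_0$. Since $\Delta y$ has compact support, the Sobolev inequality on $\End_0$ gives $|\int\psi\,\Delta y|\le C\|\nabla\psi\|_{L^2}$ for all $\psi\in C_c^\infty(N_T)$, whether or not $\psi$ vanishes on $\partial N_T$. The Riesz theorem, in the completion of this space, yields a solution of $\Delta v=-\Delta y$, $\partial_\nu v=0$ with $\|\nabla v\|_{L^2}\le C$. It lies in $L^6(\End_0)$ and is harmonic near infinity, so $v=O_2(r^{-1/2})$ by interior estimates. Put $u^i=y+v$.

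On each cylindrical end $u^i=v$, so there is an $s\in[1,T-1]$ with $\int_{\{|t-s|\le1\}}|\nabla u^i|^2\le C/T$. These ends have bounded geometry, so interior estimates bound the oscillation of $u^i$ on $\{t=s\}$ by $CT^{-1/2}$. By the maximum principle and the Hopf lemma, the same bound holds on $\{s\le t\le T\}$. The gradient estimate for the Neumann problem on $\{T-1\le t\le T\}$ completes the proof.
\end{proof}

Each eigenvalue $a$ of a trace-free symmetric $3\times3$ matrix $B$ is minus the sum of the other two, so $a^2\le2(|B|^2-a^2)$. This gives the refined Kato inequality
\begin{equation}\label{eq:kato}
|\nabla^2u^i(e,\cdot)|^2\le\tfrac23|\nabla^2u^i|^2\qquad\text{for every unit vector }e.
\end{equation}

\subsection{Energy inequality}
Define
\[
\rho=\sum_{i=1}^3\frac{|\nabla^2u^i|^2}{|\nabla u^i|},\qquad\I_T=\int_{N_T}\rho\,dV,
\]
where the $i$th summand is taken to be zero at critical points of $u^i$. The following is the mass inequality of \cite{BKKS}, with the field $X$ absorbed as in \cite{ABKK,Ng}.

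\begin{theorem}\label{thm:energy}
$\I_T\le72\pi E+CT^{-1/2}$.
\end{theorem}

\begin{proof}
We estimate the summand for $u=u^1$; the others are treated in the same way. Near infinity $(u^1,u^2,u^3)$ is a chart. For large $L$, let $\Gamma_L$ be the closed cylinder in this chart with side $Z=\{|u^1|\le L,\ (u^2)^2+(u^3)^2=L^2\}$ and lids $D\subset\{u^1=\pm L\}$, and let $\Omega_L\subset N_T$ be the compact region inside it. Write $\Sigma_s=\{u=s\}\cap\Omega_L$. For a harmonic function with Neumann data on the inner boundary of such a region, Stern's inequality \cite[Proposition 4.2 and Remark 4.3]{BKKS} states that
\begin{equation}\label{eq:stern}
\int_{\Omega_L}\left(\frac{|\nabla^2u|^2}{|\nabla u|}+R_{\gj}|\nabla u|\right)+2\int_{\partial N_T}H|\nabla u|
\le2\int_{-L}^L\left(2\pi\chi(\Sigma_s)-\int_{\Sigma_s\cap Z}\kappa\right)ds+2\int_{\Gamma_L}\partial_\nu|\nabla u|,
\end{equation}
where $H$ is the mean curvature of $\partial N_T$ and $\kappa$ is the geodesic curvature of $\partial\Sigma_s$.

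\emph{Step 1: topology.} A regular level set $\Sigma_s$ with $|s|<L$ meets $\Gamma_L$ in one circle. Since $H_2(N_T,\partial N_T;\Z)=0$, a component missing this circle would cut off a compact region of $N_T$. At every boundary point of that region either $u=s$ or $\partial_\nu u=0$. Integrating $(u-s)\Delta u$ by parts would give $u\equiv s$ there, contrary to regularity. Thus $\Sigma_s$ is connected with nonempty boundary, and $\chi(\Sigma_s)\le1$.

\emph{Step 2: the terms at infinity.} We recall the computation of \cite[Section 6]{BKKS}. In the harmonic chart $\gj=\delta+h$ with $h=O_1(r^{-q})$. Terms quadratic in $h$ contribute $O(L^{1-2q})=o(1)$ to the integrals, and $\approx$ means that they are omitted. With $a,b\in\{2,3\}$, linearizing the Gauss--Bonnet formula for a disk and the identity $|\nabla u|^2=\gj^{11}$ gives
\[
2\int_{-L}^L\left(2\pi-\int_{\Sigma_s\cap Z}\kappa\right)ds\approx\int_Z(h_{ab,b}-h_{bb,a})\nu^a,\qquad
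2\partial_\nu|\nabla u|\approx-h_{11,j}\nu^j.
\]
On the lids we use $\Delta u=0$, which reads $-h_{11,1}\approx2h_{1a,a}-h_{aa,1}$. The divergence theorem on each lid gives $\int_Dh_{1a,a}\nu^1=\int_Zh_{1a,1}\nu^a$. Hence the right side of \eqref{eq:stern} is at most $\int_{\Gamma_L}(h_{ij,i}-h_{ii,j})\nu^j+o(1)$.

Put $\xi_i=u^i-x^i$. Up to quadratic terms, returning to the chart $x$ changes this integral by the flux of $(\xi_{j,i}-\xi_{i,j})_{,i}$. That field is a curl, so its flux is zero. Since $|\nabla u|\to1$ and $X=O(r^{-2})$, the right side of \eqref{eq:stern} is therefore at most
\[
\mathfrak m(\Gamma_L)-2\int_{\Gamma_L}|\nabla u|\langle X,\nu\rangle+o(1).
\]
The vector field defining $\mathfrak m$ has divergence $R_{\gj}+2\Div X+O(r^{-2-2q})$, and $R_{\gj}+2\Div X\ge0$. Integrating between $\Gamma_L$ and $S_r$ and letting $r\to\infty$ shows that $\mathfrak m(\Gamma_L)\le16\pi E+o(1)$.

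\emph{Step 3: the field $X$.} Insert Proposition \ref{prop:jang}(1) into \eqref{eq:stern} and integrate $\Div X$ by parts. The fluxes of $|\nabla u|X$ through $\Gamma_L$ cancel, leaving
\[
\int_{\Omega_L}\left(\frac{|\nabla^2u|^2}{|\nabla u|}+2|X|^2|\nabla u|+2\langle X,\nabla|\nabla u|\rangle\right)
\le16\pi E+2\int_{\partial N_T}(|H|+|X|)|\nabla u|+o(1).
\]
The last integral is at most $CT^{-1/2}$, by Proposition \ref{prop:jang}(4) and Lemma \ref{lem:harmonic}. Completing the square and using \eqref{eq:kato}, we have almost everywhere
\[
2|X|^2|\nabla u|+2\langle X,\nabla|\nabla u|\rangle\ge-\frac{|\nabla|\nabla u||^2}{2|\nabla u|}\ge-\frac{|\nabla^2u|^2}{3|\nabla u|}.
\]
Letting $L\to\infty$ gives $\int_{N_T}|\nabla^2u|^2/|\nabla u|\le24\pi E+CT^{-1/2}$.
\end{proof}

\section{Area estimate via the Sobolev inequality}\label{sec:area}

Let $U=(u^1,u^2,u^3)\colon N_T\to\R^3$. Following \cite{DS}, we study level sets of the distortion of $U$, which we measure as in \cite{Ng} through the singular values $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$ of $dU$. Our choice of function is
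\[
w=\tau^3,\qquad\text{where}\quad\tau=\min\left\{\lambda_3,\frac1{\max\{\lambda_1,1\}}\right\}\in[0,1].
\]
At infinity $w\to1$. On $\partial N_T$ we have $dU(\nu)=0$, so $w=0$. On the open set $\Omega=\{w>0\}$ the map $U$ is a local diffeomorphism, $\gamma=U^*\delta$ is a flat metric, and
\begin{equation}\label{eq:pinch}
\tau\le\lambda_3\le\lambda_2\le\lambda_1\le\tau^{-1}.
\end{equation}

\begin{theorem}\label{thm:area}
$\A\le180\,\I_T^2$.
\end{theorem}

The proof uses two lemmas. The first says that the Sobolev inequality holds for $\gamma$ even though $U$ need not be injective. It is a special case of an observation of Schoen--Yau \cite{SY88} on manifolds with a conformal map to the sphere. We prove it by summing over fibers, as is done for the isoperimetric inequality in \cite{DS}.

\begin{lemma}\label{lem:sobolev}
Every compactly supported Lipschitz function $\zeta$ on $\Omega$ satisfies
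\[
\left(\int_\Omega\zeta^6\,dV_\gamma\right)^{1/2}\le K\left(\int_\Omega|d\zeta|_\gamma^2\,dV_\gamma\right)^{3/2},\qquad K=\frac4{3\sqrt3\,\pi^2}.
\]
\end{lemma}

\begin{proof}
Define a compactly supported function on $\R^3$ by $F(y)=\big(\sum_{p\in\Omega\cap U^{-1}(y)}\zeta(p)^2\big)^{1/2}$. Over a small ball about any $y$, the compact support of $\zeta$ is covered by finitely many local inverses $s_1,\dots,s_n$ of $U$ with disjoint images. On this ball $F$ is the length of the vector $(\zeta\circ s_1,\dots,\zeta\circ s_n)$. Hence $F$ is Lipschitz, and
\[
F^6\ge\sum_j\zeta^6\circ s_j,\qquad|dF|^2\le\sum_j|d\zeta|_\gamma^2\circ s_j.
\]
Each $s_j$ is an isometry onto its image, so $\int F^6\ge\int\zeta^6\,dV_\gamma$ and $\int|dF|^2\le\int|d\zeta|^2_\gamma\,dV_\gamma$. Now apply the Euclidean inequality $\|F\|_{L^6}^3\le K\|dF\|_{L^2}^3$ of Aubin and Talenti \cite{Aubin,Talenti}.
\end{proof}

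The second lemma explains the exponent in the definition of $w$.

\begin{lemma}\label{lem:pointwise}
The function $w$ is locally Lipschitz on $N_T$, and almost everywhere on $\Omega$,
\[
|dw|_\gamma^2\,dV_\gamma\le6\rho\,dV,\qquad w|dw|\,dV\le|dw|_\gamma\,dV_\gamma.
\]
\end{lemma}

\begin{proof}
Singular values are 1-Lipschitz functions of a matrix in the operator norm, so the same is true of $\tau$. Thus $\tau$ is locally Lipschitz on $N_T$. At a point of $\Omega$ where it is differentiable, every unit vector $e$ satisfies
\[
|d\tau(e)|^2\le\sum_i|\nabla^2u^i(e,\cdot)|^2\le\frac23\sum_i|\nabla^2u^i|^2\le\frac{2\rho}{3\tau},
\]
by \eqref{eq:kato} and $|\nabla u^i|\le\lambda_1\le\tau^{-1}$. Therefore $|dw|^2=9\tau^4|d\tau|^2\le6\tau^3\rho$. Also $dV_\gamma=\lambda_1\lambda_2\lambda_3\,dV$ and $\lambda_1^{-1}|dw|\le|dw|_\gamma\le\lambda_3^{-1}|dw|$. The two claims follow because \eqref{eq:pinch} gives $\lambda_1\lambda_2/\lambda_3\le\tau^{-3}$ and $\lambda_2\lambda_3\ge\tau^2\ge w$.
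\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
For $0<\varepsilon<\frac12$ put
\[
f(s)=\big(\min\{s,1-s\}-\varepsilon\big)_+,\qquad\zeta=f(w),\qquad\psi=\int_0^wsf(s)^3\,ds.
\]
The Lipschitz function $\psi$ vanishes near $\partial N_T$ and equals $c_\varepsilon=\int_0^1sf(s)^3\,ds$ outside a compact set. If a smooth function has these two properties, then almost all of its level sets between $0$ and $c_\varepsilon$ are closed surfaces separating $\partial N_T$ from infinity. These have area at least $\A$ by Proposition \ref{prop:jang}(3). Mollifying $\psi$ and applying the coarea formula, we obtain $\int|d\psi|\,dV\ge c_\varepsilon\A$.

The function $\zeta$ has compact support in $\Omega$, and $|d\zeta|_\gamma\le|dw|_\gamma$. By the Cauchy--Schwarz inequality and the two lemmas,
\[
c_\varepsilon\A\le\int_\Omega\zeta^3w|dw|\,dV\le\int_\Omega\zeta^3|dw|_\gamma\,dV_\gamma
\le\left(\int_\Omega\zeta^6\,dV_\gamma\right)^{1/2}(6\I_T)^{1/2}\le K(6\I_T)^2.
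\]
As $\varepsilon\to0$, $c_\varepsilon\to\int_0^1s\min\{s,1-s\}^3\,ds=\frac1{64}$. Finally, $64\cdot36\,K=1024\sqrt3/\pi^2<180$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:neutral}]
Theorems \ref{thm:energy} and \ref{thm:area} give $\sqrt\A\le\sqrt{180}\,(72\pi E+CT^{-1/2})$. Letting $T\to\infty$, we find $\sqrt{\A/(16\pi)}\le18\sqrt{180\pi}\,E\le430E$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:AF} and \ref{thm:AH}]
By \eqref{eq:range} we have $\Q^2\le\A/4\pi$, and hence
\begin{equation}\label{eq:charge}
\sqrt{\frac\A{16\pi}}+\Q^2\sqrt{\frac\pi\A}\le2\sqrt{\frac\A{16\pi}}.
\end{equation}
Together with Theorem \ref{thm:neutral}, this proves Remark \ref{rem:nosym}.

For $r\ge R_*$, the lower bound in \eqref{eq:admissible} gives
\[
\int_{S_r}|\eta|_g^2\,dA_g\ge\frac{r^4}4\int_{S^2}\sin^2\theta\,dA_\sigma=\frac{2\pi r^4}3,
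\]
so $\mathcal R_\eta(S_{R_*})^{-3}\le4R_*^{-3}$ by \eqref{eq:radius}. Since $S_{R_*}$ encloses the horizon, the upper bound in \eqref{eq:admissible} gives $\A\le6\pi R_*^2$. As $|\J|\le\A/8\pi$ by \eqref{eq:range}, we conclude that
\begin{equation}\label{eq:spin}
\frac{\J^2}{\mathscr R_\eta^2}=\frac{\J^2\sqrt\A}{\mathcal R_\eta(S_{R_*})^3}
\le\frac{\A^{5/2}}{64\pi^2}\cdot4\left(\frac{6\pi}\A\right)^{3/2}
=6\sqrt{6\pi}\,\frac\A{16\pi}<27\,\frac\A{16\pi}.
\end{equation}
By \eqref{eq:charge} and \eqref{eq:spin}, the bracket in \eqref{eq:main} is less than $31\A/(16\pi)$. By Theorem \ref{thm:neutral}, its square root is at most $430\sqrt{31}\,E\le2400E$. Here $E=m$ in the asymptotically flat case and $E=E_{\mathrm{hyp}}$ in the hyperboloidal case.
\end{proof}

\end{document}
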